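\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Jc}{J_{\mathrm{cyl}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Klein bottles in ruled surfaces]{Lagrangian Klein bottles in ruled surfaces of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D12; Secondary 53D35, 53D42}
\keywords{Lagrangian knots, Klein bottle, ruled surface, symplectic inflation}

\begin{document}

\begin{abstract}
We classify, up to Hamiltonian isotopy, the Lagrangian Klein bottles that are nontrivial in first real homology in a sphere bundle over a surface of genus at least two.
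The symplectic form is arbitrary, and the complete invariants are a nonseparating simple closed curve in the base and one real number.
The proof rests on an inflation procedure that keeps the Klein bottle Lagrangian.
It uses punctured holomorphic curves of high degree, whose degenerations we control by an adjunction inequality computed on the orientation cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lagrangian knot problem asks for the Hamiltonian isotopy classes of Lagrangian submanifolds of a given topological type.
We solve it here for essential Klein bottles in ruled surfaces of higher genus.

Let $\Sigma$ be a closed orientable surface of genus at least two, and let $\omega$ be any symplectic form on the total space $M$ of an $S^2$-bundle over $\Sigma$.
By \cite{LL,LM}, we may choose the projection $\pi:M\to\Sigma$ to have symplectic fibers.
We call an embedded Klein bottle $K\subset M$ \emph{essential} if $H_1(K;\R)\to H_1(M;\R)$ is nonzero.
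The image of $\pi_1(K)$ in $\pi_1(\Sigma)$ is then infinite cyclic, and its generators determine a free homotopy class $c(K)$ of unoriented loops in $\Sigma$.

\begin{theorem}\label{thm-main}
The essential Lagrangian Klein bottles in $(M,\omega)$ are classified as follows.
\begin{enumerate}
\item The classes $c(K)$ that occur are exactly those of the nonseparating simple closed curves.
\item If $c(K_0)=c(K_1)$, then a symplectic isotopy of $M$ takes $K_0$ to $K_1$.
\item The area swept out in such an isotopy by a fixed generator of $H_1(K_0;\R)$ does not depend on the isotopy, and it takes every real value as $K_1$ varies.
It vanishes if and only if $K_0$ and $K_1$ are Hamiltonian isotopic.
\end{enumerate}
\end{theorem}

Thus the Hamiltonian isotopy classes form a disjoint union of lines, one for each isotopy class of nonseparating curves.
In particular, homotopy, smooth isotopy, and Lagrangian isotopy define the same equivalence relation on these Klein bottles.
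We assume neither monotonicity nor any bound on the ratio of the areas of base and fiber.
Klein bottles that are trivial in first real homology are not classified here.

Known Hamiltonian classifications in closed four-manifolds mostly concern Lagrangians that have no first real cohomology or are monotone.
Hind \cite{Hind} proved uniqueness for spheres in $S^2\times S^2$, and spheres and projective planes in other rational surfaces were treated by Li and Wu \cite{LW} and by Borman, Li, and Wu \cite{BLW}.
Dimitroglou Rizell, Goodman, and Ivrii \cite{DRGI} showed that all Lagrangian tori in $\mathbb{CP}^2$ are Lagrangian isotopic.
The monotone ones nevertheless fall into infinitely many Hamiltonian classes, by work of Vianna \cite{Vianna}, and Adaloglou and Hauber \cite{AH} have recently announced that Vianna's list is complete.

For Klein bottles in closed manifolds, earlier work addresses existence.
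Shevchishin \cite{She} and Nemirovski \cite{Nem} proved that a Lagrangian Klein bottle in a rational or ruled surface has nonzero mod two homology class.
Dai, Ho, and Li \cite{DHL} and Evans \cite{Evans} studied examples in rational surfaces, and Adaloglou and Evans \cite{AE} determined when a given class in $S^2\times S^2$ is represented.
Dai, Hao, and Ning \cite[Lemma~4.1]{DHN} constructed a Lagrangian Klein bottle in every minimal irrational ruled surface by means of flat bundles.
Our proof shows that their construction accounts for all the Klein bottles in Theorem~\ref{thm-main}.
The closest uniqueness result is local: Gao, Wu, and Yuan \cite{GWY} proved the nearby Lagrangian conjecture for $T^*K$ by working equivariantly on the torus double cover.

\subsection*{Outline of the proof}

We follow the two stages of the classification of ruled surfaces by Lalonde and McDuff \cite{LM}, carrying the Klein bottle along.
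In the first stage, we stretch the neck along $K$.
The fibers through $K$ break into two planes of equal area, and we reassemble these planes, as in \cite{DRGI,GWY}, into a ruling for which $K$ lies over a simple closed curve (Proposition~\ref{prop-ruling}).
Two Klein bottles with the same curve are then related by a deformation of the symplectic form.
This deformation enlarges the base.

The second stage restores the cohomology class while keeping $K$ Lagrangian (Proposition~\ref{prop-inflation}).
It requires a holomorphic curve of high degree in $M\setminus K$ for every member of a path of almost complex structures, including those members that admit curves of negative index.
Since $K$ is essential, each punctured curve determines a rational class in $H_2(M)$.
Translations of the orientation cover of $K$ give an adjunction inequality for this class, and the Hodge index theorem then forces the limit of closed curves of high degree to have a single exterior component.
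That component closes up along geodesics of $K$, and we inflate along it.
The same argument without $K$, applied to a two-parameter family, makes the resulting symplectomorphism symplectically isotopic to the identity.

\subsection*{Structure of the paper}

Section~\ref{section-cover} states the inflation result, sets up the flat model near $K$, and proves the adjunction inequality.
Section~\ref{section-neck} contains the two applications of neck stretching.
We carry out the inflation in Section~\ref{section-inflation} and deduce Theorem~\ref{thm-main} in Section~\ref{section-conclusion}.
Appendix~\ref{appendix-thom} constructs the Thom forms used for inflation.

\section{Rulings and the orientation cover}\label{section-cover}

\subsection{Rulings and deformations}

Let $F$ be the class of a fiber.
Both $\pi_2(M)$ and the kernel of $H_2(M;\Z)\to H_2(\Sigma;\Z)$ are generated by $F$.
We identify $H_2(M;\R)$ with $H^2(M;\R)$ by Poincar\'e duality.
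The intersection form has signature $(1,1)$, and we write $\mathcal P$ for the component of $\{A:A^2>0\}$ containing $[\omega]$.
Set
\[
k(A)=A^2+c_1(A).
\]
We use two known facts, valid for every symplectic form connected to $\omega$ by a path of symplectic forms.
\begin{enumerate}
\item[(R)] For each tame $J$, the $J$-holomorphic spheres in class $F$ are the fibers of a smooth sphere bundle, which depends smoothly on $J$ \cite{McD90,LM}.
\item[(T)] Let $A_0\in\mathcal P$ be integral and let $A=NA_0$ with $N$ sufficiently large.
For each tame $J$, any $k(A)/2$ points lie on a connected stable $J$-holomorphic map in class $A$ whose domain, with its nodes smoothed, has Euler characteristic $c_1(A)-A^2$.
\end{enumerate}
For generic data, the curve in (T) is embedded and is provided by Taubes's theorem and the wall-crossing formula \cite{Taubes,LL}; see \cite[Lemma~2.2]{McD98}.
Gromov compactness gives the general case.

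Most of our work goes into the following statement.

\begin{proposition}\label{prop-inflation}
Let $(\omega_z)_{z\in P}$ be a smooth family of symplectic forms on $M$ containing $\omega$.
Assume that we are in one of the following cases.
\begin{enumerate}
\item[(I)] $P$ is a closed interval, and $K$ is an essential Klein bottle that is Lagrangian for every $\omega_z$.
\item[(II)] $P$ is a closed interval or a closed two-disk, and $K=\emptyset$.
\end{enumerate}
Then there is a smooth family of closed forms $\Omega_z$ in the class $[\omega]$, vanishing on $TK$, such that $(1-s)\omega_z+s\Omega_z$ is symplectic for all $s\in[0,1]$ and $z\in P$.
\end{proposition}

The proof occupies Subsection~\ref{subsection-degree} and Section~\ref{section-inflation}.

\subsection{The flat model}\label{subsection-flat}

Let $K$ be an essential Lagrangian Klein bottle.
For a small $\varepsilon>0$, identify $K$ with the quotient of the flat torus $T^2=\R^2/\varepsilon\Z^2$ by
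\[
\sigma(x,y)=(x+\varepsilon/2,-y).
\]
The loops $a=\{y=0\}$ and $b=\{x=0\}$ generate $\pi_1(K)$, subject to $aba^{-1}=b^{-1}$.
Solvable subgroups of $\pi_1(\Sigma)$ are cyclic, so the kernel of $\pi_1(K)\to\pi_1(M)$ is generated by $b$.

Write $p=(p_x,p_y)$ for the momenta and $r=|p|$, so that $\omega=dp_x\wedge dx+dp_y\wedge dy$ near $K$.
We fix a Weinstein neighborhood $U$ independently of $\varepsilon$.
It has the form $\{r\leq r_0/\varepsilon\}$, and we always take $\varepsilon<r_0$.
A positive function $f$ defines a compatible almost complex structure by
\[
J_f\partial_x=-f(r)\partial_{p_x},\qquad J_f\partial_y=-f(r)\partial_{p_y}.
\]
It is invariant under local isometries of the base.
The choice $f(r)=r$ gives the cylindrical structure $\Jc$ on $T^*K\setminus K$ used in \cite{Mohnke,DRGI}.
An $\omega$-compatible structure on $M\setminus K$ is \emph{adapted} if it equals $\Jc$ on $U\setminus K$.

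An \emph{exterior curve} is a nonconstant connected finite-energy holomorphic curve $u$ for an adapted structure.
It may be closed.
Its ends are asymptotic to closed Reeb orbits, that is, to oriented closed geodesics, so it defines a class $[u]\in H_2(M,K;\Z)$ of positive area.
Stokes' theorem on $U$ bounds the length $T$ of each of these geodesics, counted with multiplicity:
\begin{equation}\label{eq-length}
T\leq\varepsilon\,\omega([u])/r_0.
\end{equation}
The flat geodesic flow is Morse--Bott and all Morse indices vanish.
If the ends are free to move in their families, the Fredholm index is therefore
\begin{equation}\label{eq-index}
\ind u=\mu([u])-\chi(u),
\end{equation}
where $\mu$ is the Maslov class and $\chi(u)$ is the Euler characteristic of the punctured domain \cite[Sections~2--3]{CM}.

A closed geodesic of length $T$ determines a covering space of $K$ with flat coordinates
\begin{equation}\label{eq-cover}
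(x,y)\sim(x+T,\pm y),
\end{equation}
in which the geodesic is $\{y=0\}$.
An end asymptotic to it lifts to a graph over $(x,s)$, where $p_x=e^s$ and $s\to-\infty$.
With $\vartheta=p_y/p_x$, the linearized equations for this graph are $y_x=\vartheta_s+\vartheta$ and $\vartheta_x=-y_s$.
Their modes $e^{\kappa s+i\nu x}$ satisfy $\kappa^2+\kappa=\nu^2$ with $\nu\in(\pi/T)\Z$.
By the Morse--Bott asymptotic formula \cite{HWZ,Bourgeois}, the functions $y,\vartheta$ and their derivatives in $(x,s)$ decay at every exponential rate below the least positive $\kappa$.
If $T\leq\frac12$, this $\kappa$ exceeds $5$, and the end has the form
\begin{equation}\label{eq-decay}
(y,p_y)=\xi(x,p_x),\qquad |\xi|=O(|p_x|^5),\qquad |d\xi|=O(|p_x|^4).
\end{equation}

To stretch the neck, fix a function $f$ that is constant near zero and equal to $r$ for large $r$.
Near $K$, replace an adapted structure by $J_{f_\ell}$, where $f_\ell(r)=e^{-\ell}f(e^\ell r)$.
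This gives compatible structures $J^\ell$ on $M$.
As $\ell\to\infty$, stable $J^\ell$-holomorphic maps of fixed class and genus have a subsequence converging to a building \cite{BEHWZ}.
Its nonconstant components are exterior curves and \emph{inner} components, the latter lying in $(T^*K,J_f)$ or in $(T^*K\setminus K,\Jc)$.
The classes of the exterior components add up to the original class.

The next lemma is a version of the description of cylinders in \cite[Section~4]{DRGI}.

\begin{lemma}\label{lemma-inner}
An inner component is neither closed nor a plane.
An inner cylinder either is a trivial cylinder or has two positive ends, asymptotic to the two orientations of one closed geodesic.
\end{lemma}
\begin{proof}
The first assertion holds because $T^*K$ is exact and its closed geodesics are noncontractible.
Lift a cylinder to the cover \eqref{eq-cover} determined by one of its ends, doubling the domain if the sign is negative.
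Then $y$ and $p_y$ are real functions on the domain, and $y$ converges to a constant at each end.
The Cauchy--Riemann equation gives $dp_y=\pm f\,dy\circ j$, where $j$ is the complex structure of the domain.
If $y$ were nonconstant, it would have a nonempty compact regular level set, and $p_y$ would be strictly monotone along a circle.
Hence $y$ and $p_y$ are constant, and the lemma follows.
\end{proof}

\subsection{Intersection numbers}

Consider a smooth map $u$ from an oriented punctured surface to $M\setminus K$ whose ends are asymptotic to closed Reeb orbits, as for an exterior curve.
Its boundary is null-homologous in $M$.
Since $K$ is essential, the boundary class in $H_1(K;\Z)$ is $0$ or the class $b$ of order two.
As $H_2(K;\Z)=0$, we may regard
\[
[u]\in\tfrac12H_2(M;\Z).
\]
Moreover, $\mu([u])=2c_1([u])$ is even, because $w_1(K)$ vanishes on $b$.

\begin{lemma}\label{lemma-adjunction}
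The following inequalities hold.
\begin{enumerate}
\item[(i)] If two such maps $u,u'$ have no asymptotic orbit in common, then their algebraic intersection number in $M\setminus K$ is at most $[u]\cdot[u']$.
\item[(ii)] A simple exterior curve satisfies
\[
[u]^2\geq c_1([u])-\chi(u),\qquad\text{equivalently}\qquad \ind u\leq k([u]).
\]
If equality holds, then $u$ is immersed.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The two maps are disjoint near $K$.
We homotope their ends, keeping them disjoint, to half-cylinders $\{(\gamma(t),r\dot\gamma(t))\}$ over the asymptotic geodesics.
Close up $u$ by a rational chain in $K$.
Near $K$, the chain $2u'$ is the projection of the full preimage of $u'$ in $T^*T^2$.
The boundary of this preimage is the transfer of a torsion class, so it bounds a chain in $T^2$.
Attach that chain and translate the result by a small constant covector $p_0$, parallel to none of the lifted geodesics.
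We cut off the translation in a shell where the two maps are still disjoint.

We obtain cycles representing $[u]$ and $2[u']$, whose intersections near $K$ can be counted in $T^*T^2$.
There their momentum images are unions of rays issuing from $0$ and from $p_0$.
New intersections thus occur only between half-cylinders with nonparallel directions.
All the half-cylinders are complex for $J_f$ with $f=1$, so these intersections are positive.

(ii) For a closed curve, this is the usual adjunction inequality.
Otherwise, choose $r_1$ so small that $u^{-1}\{r\leq r_1\}$ consists of ends that are $C^1$-close to their half-cylinders in cylindrical coordinates.
We may assume that no double point lies on $\{r=r_1\}$.
Let $S$ be the remaining compact part of the domain.
By \cite{McD91}, a perturbation near finitely many interior points turns $u|_S$ into a symplectic immersion whose only singularities are $m\geq0$ positive transverse double points.
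Here $m>0$ if $u$ was not immersed.

The number of ends along one-sided loops is even.
Hence the domain has a double cover, possibly disconnected, all of whose ends lift to $T^*T^2$.
Choose a constant vector field $v$ on $T^2$ parallel to none of the lifted geodesics.
Translate the lifted ends by a small multiple of $v$, and extend this motion to a generic small push-off of the double cover of $S$.
The resulting map $u'$ represents $2[u]$ and shares no asymptotic orbit with $u$.

In $\{r\leq r_1\}$, both $u$ and $u'$ are holomorphic, so their intersections there are positive.
Near the double points they intersect $4m$ times positively.
The remaining intersections compute the Euler number of the normal bundle over the double cover of $S$, relative to $v$.
Along the boundary, the tangent vector and $v$ form a complex frame homotopic to $(\partial_x,\partial_y)$.
This Euler number is therefore $\mu([u])-2\chi(u)$, and (i) gives
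\[
2[u]^2\geq 2c_1([u])-2\chi(u)+4m.\qedhere
\]
\end{proof}

\section{Neck stretching along the Klein bottle}\label{section-neck}

We apply neck stretching first to the fibers and then to curves of high degree.

\subsection{The limiting fibers}

We say that $K$ is \emph{fibered} for a ruling if the projection restricts to a smooth circle bundle from $K$ onto an embedded circle in the base.

\begin{proposition}\label{prop-ruling}
Every essential Lagrangian Klein bottle is fibered for the ruling of some $\omega$-compatible almost complex structure on $M$.
\end{proposition}

The smoothing of planes below comes from \cite[Section~5]{DRGI}.
As in \cite[Section~3]{GWY}, an area count takes the place of genericity.

\begin{proof}
\emph{Step 1: Planes of least area.}
Fix an adapted structure.
An exterior plane is asymptotic to a nonzero power of $b$.
This loop is freely homotopic in $K$ to its inverse, so two copies of the plane and an annulus in $K$ form a sphere.
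The class of the plane is thus a positive integer multiple of $F/2$.

Take a limit of the $J^\ell$-holomorphic fibers through a point of $K$.
The components joined to that point by matching punctures form a tree with at least two leaves.
By Lemma~\ref{lemma-inner}, these leaves are exterior planes, and by area they have class $F/2$.
Hence the space $\mathcal M$ of unparametrized exterior planes in class $F/2$ is nonempty.
Its members are simple, since they have the least possible area.

The space $\mathcal M$ is also compact.
Indeed, a limit building contains an exterior plane, which uses all the available area.
Its other components have at least two punctures each, so they form a chain of cylinders leading to the single negative end.
These cylinders are trivial by Lemma~\ref{lemma-inner}.

\step{Step 2: The family is embedded.}
For $u\in\mathcal M$, equality holds in Lemma~\ref{lemma-adjunction}(ii), so $u$ is immersed.
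It has index $1$ and normal Chern number $c_N=0$.
With its asymptotic orbit constrained, it has index $0$ and $c_N=-1$.
An immersed curve with $\ind>c_N$ is regular, and a nonzero element of the kernel of its normal operator has at most $c_N$ zeros \cite[Theorem~1 and Section~2]{Wendl}.
Thus a component $\mathcal M_0$ of $\mathcal M$ is a circle, the asymptotic orbit defines a covering map from $\mathcal M_0$ to the circle of oriented geodesics parallel to $b$, and the planes in $\mathcal M_0$ sweep out an immersed hypersurface.

Suppose that two of these planes meet, or that one has a double point.
By positivity, the intersection persists when one branch is moved to a nearby plane of the family.
We then have intersecting planes with different asymptotic orbits.
Since $F^2=0$, this contradicts Lemma~\ref{lemma-adjunction}(i).
The hypersurface is therefore embedded.

The sector $\{p_y>|p_x|\}$ of $T^*T^2$ embeds in $T^*K$.
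In this sector, the ends of the planes are
\begin{equation}\label{eq-ends}
x=\phi+X(\phi,y,s),\qquad p_x=e^sY(\phi,y,s),\qquad p_y=e^s.
\end{equation}
Here $\phi\in\R/n\varepsilon\Z$ parametrizes $\mathcal M_0$ and $y\in\R/n'\varepsilon\Z$, where $n$ is the degree of the covering and $n'$ is the multiplicity of the ends.
The functions $X,Y$ and their first derivatives tend uniformly to zero as $s\to-\infty$.
For fixed $s\ll0$, formula \eqref{eq-ends} describes an embedded torus in $T^2\times\R_{p_x}$ that covers $T^2$ with degree $nn'$.
Its sheets are ordered by $p_x$, so connectedness gives $n=n'=1$.

\step{Step 3: Joining the planes.}
Multiply $X$ and $Y$ by a cutoff function of $s$ that vanishes for $s\leq s_0$ and equals one for $s\geq s_0+1$.
For $s_0\ll0$, the planes remain symplectic and $\partial_\phi x$ remains positive, so the family remains embedded.
The planes with parameters $\phi$ and $\phi+\varepsilon/2$ now join across $K$ to a smooth symplectic sphere in class $F$, equal to $\{x=\phi,\ p_x=0\}$ near $K$.

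These spheres are parametrized by $\R/\frac{\varepsilon}{2}\Z$ and foliate a closed embedded hypersurface.
Each meets $K$ in one circle $\{x=\phi\}$.
Choose a compatible almost complex structure on $M$ preserving their tangent planes.
By (R), they are the fibers of its ruling over an embedded circle.
\end{proof}

\subsection{Curves of high degree}\label{subsection-degree}

We now work in the setting of Proposition~\ref{prop-inflation}, assuming in case (I) that all the forms $\omega_z$ agree on $U$.
In case (II), we set $U=\emptyset$, so that adapted structures are compatible structures and exterior curves are closed.
An exterior curve has \emph{paired ends} if its ends can be grouped in pairs, each asymptotic to the two orientations of one closed geodesic with equal multiplicities.

\begin{proposition}\label{prop-curves}
Let $A=NA_0$ be as in \textup{(T)}, with $N>8$ and $k(A)>2$.
For a generic smooth family $J_z$ of $\omega_z$-adapted structures, and for every $z\in P$, there is an immersed exterior $J_z$-curve $u$ with paired ends such that
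\[
[u]=A,\qquad \chi(u)=c_1(A)-A^2.
\]
\end{proposition}
\begin{proof}
Set $d=k(A)/2$, and fix disjoint sets $Q,Q'\subset M\setminus U$ of $d$ points each.
Every exterior curve leaves $U$, by exactness.
The usual transversality theorem for simple curves therefore applies to perturbations outside $U$.
For a generic family, if distinct simple exterior $J_z$-curves $u_i$ together contain $n$ points of $Q\cup Q'$, then
\begin{equation}\label{eq-generic}
\sum_i\ind u_i\geq2n-\dim P.
\end{equation}

\step{Step 1: There are no curves of negative square.}
Suppose that a simple exterior curve has $[u]^2<0$.
By Lemma~\ref{lemma-adjunction}, the integer $c_1([u])-\chi(u)$ is at most $-1$.
Hence $-\dim P\leq\ind u\leq\chi(u)-2$.
In case (I), the curve is a plane or a sphere.
In case (II), it is a sphere or a torus, and so has degree zero over $\Sigma$.
In either case $[u]$ is a multiple of $F/2$, a contradiction.

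Thus $[u]$ is always a nonzero element of the closure of $\mathcal P$.
It follows that $A_0\cdot[u]$ is a positive element of $\frac12\Z$, and so
\begin{equation}\label{eq-degree}
A\cdot[u]\geq N/2.
\end{equation}

\step{Step 2: The limit has one exterior component.}
Fix $z$.
In case (I), take a limit of the $J_z^\ell$-holomorphic maps through $Q$ provided by (T).
In case (II), take the stable map itself.
Let $u_i$ be the distinct simple curves underlying its exterior components, with classes $C_i$ and total multiplicities $m_i$.
Then $A=\sum m_iC_i$.
If $u_i$ contains $n_i$ points of $Q$, then $\sum n_i\geq d$, and
\[
k(C_i)\geq\ind u_i\geq2n_i-2.
\]

Suppose that $\sum m_i\geq2$.
We use the numerical connectedness argument familiar from algebraic surfaces \cite{Bombieri}.
By \eqref{eq-degree}, the numbers $e=A\cdot C_i$ and $e'=A\cdot(A-C_i)$ are at least $N/2$.
The Hodge index inequality $C_i^2A^2\leq e^2$ gives
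\[
(A-C_i)\cdot C_i\geq e-\frac{e^2}{e+e'}=\frac{ee'}{e+e'}\geq\frac N4.
\]
Consequently,
\[
2d=k(A)=\sum_i m_i\bigl((A-C_i)\cdot C_i+k(C_i)\bigr)\geq\sum_i m_i\Bigl(\frac N4-2+2n_i\Bigr)>2d.
\]
This contradiction shows that there is exactly one exterior component $u$, and that it is simple and has class $A$.

\step{Step 3: The ends are paired.}
The same argument gives a curve $u'$ through $Q'$.
Both curves have index at most $2d$.
They are distinct, since otherwise \eqref{eq-generic} would give $2d\geq4d-2$.
Hence
\[
\ind u+\ind u'\geq4d-\dim P.
\]
In case (II) both indices are even.
Thus in both cases one of the curves, say $u$, has index $2d$.
It is immersed by Lemma~\ref{lemma-adjunction}, and $\chi(u)=c_1(A)-A^2$ by \eqref{eq-index}.

This number is also the Euler characteristic of the closed surface obtained by gluing the whole building containing $u$.
After the marked points are forgotten, nodes and stable constant components make a negative total contribution, and so does every inner component other than a cylinder.
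The rest of the building therefore consists of chains of cylinders joining the punctures of $u$ in pairs.
Lemma~\ref{lemma-inner} finishes the proof.
\end{proof}

\section{Relative inflation}\label{section-inflation}

We now prove Proposition~\ref{prop-inflation}.
Following McDuff \cite{McD01}, we inflate at a fixed almost complex structure and patch the results by convexity.
The curves of Proposition~\ref{prop-curves} then need not depend continuously on $z$.

In case (I), Moser's argument near $K$ gives a family of diffeomorphisms of $M$, fixing $K$ pointwise, that pull back the forms $\omega_z$ to forms agreeing on a neighborhood $U$ of $K$.
It suffices to treat the pulled-back family.

Choose classes $A_1,A_2\in\mathcal P$ as in Proposition~\ref{prop-curves} that span an open cone containing $[\omega]$.
For a small $\eta>0$, we can write
\[
[\omega]=\eta[\omega_z]+s_1(z)A_1+s_2(z)A_2,\qquad s_i(z)>0,
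\]
for all $z\in P$.
Next choose $\varepsilon$ so small that $\varepsilon\,\omega_z(A_i)\leq r_0/2$ for all $z$ and $i$.
By \eqref{eq-length}, the ends of an exterior curve in class $A_i$ then have length at most $\frac12$.
Finally, choose $J_z$ generic for both classes.

Let $\mathcal T_z$ be the set of smooth closed two-forms $\Omega$ on $M$ that vanish on $TK$ and satisfy, for some constant $c>0$,
\begin{equation}\label{eq-tame}
\Omega(v,J_zv)\geq c\,\omega_z(v,J_zv)\qquad\text{for all }v\in T(M\setminus K).
\end{equation}
This set is convex and contains $\omega_z$.
The $J_z$-anti-invariant part of a two-form has nonnegative square and has zero product with the invariant part.
Thus \eqref{eq-tame} implies $\Omega^2\geq c^2\omega_z^2$ on $M\setminus K$, and by continuity on $M$.
Every form in $\mathcal T_z$ is therefore symplectic.
It also belongs to $\mathcal T_{z'}$ for $z'$ near $z$, because $\omega_z$ and $J_z$ do not depend on $z$ near $K$.

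Fix $z$, and let $u_1,u_2$ be the curves of Proposition~\ref{prop-curves} in the classes $A_1,A_2$.
They satisfy $c_1([u_i])-\chi(u_i)=A_i^2>0$.
Lemma~\ref{lemma-thom} gives closed forms $\theta_i$ in class $A_i$, vanishing on $TK$, such that
\[
s_i(z)\,\theta_i(v,J_zv)\geq-\frac{\eta}{3}\,\omega_z(v,J_zv).
\]
The form $\eta\omega_z+s_1(z)\theta_1+s_2(z)\theta_2$ lies in $\mathcal T_z$ and represents $[\omega]$.
A partition of unity on $P$ combines finitely many of these forms into a smooth family $\Omega_z\in\mathcal T_z$ in the class $[\omega]$.
The segment from $\omega_z$ to $\Omega_z$ stays in $\mathcal T_z$, which proves Proposition~\ref{prop-inflation}.

\section{Conclusion of the classification}\label{section-conclusion}

Orient $M$ and the fibers of $\pi$ by $\omega$, and let $\tau$ be a positive area form on $\Sigma$ for the induced orientation.
Let $\mathcal F$ be the space of symplectic forms that induce the given orientation of $M$ and are positive on the fibers.
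We recall Thurston's argument \cite[Chapter~6]{MS}.
Adding a nonnegative multiple of $\pi^*\tau$ preserves $\mathcal F$, and adding a large multiple moves any compact family of closed, fiberwise positive forms into $\mathcal F$.
Since the latter forms make up a convex set, $\mathcal F$ is connected and simply connected.
The form $\pi^*\tau$ vanishes on a fibered Klein bottle $K$.
Hence two forms in $\mathcal F$ that vanish on $TK$ are joined in $\mathcal F$ by a path of forms vanishing on $TK$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{Step 1: The curves that occur.}
By (R), a path of compatible almost complex structures gives an isotopy of rulings.
Proposition~\ref{prop-ruling} thus shows that $c(K)$ is the class of a simple closed curve.
This curve is nonzero in homology, so it is nonseparating.

For the converse we use the flat bundles of \cite[Lemma~4.1]{DHN}.
Complete a nonseparating curve $c$ to a standard system of generators of $\pi_1(\Sigma)$.
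Send $c$ to a half-turn in $SO(3)$, its dual curve to the identity or to a half-turn about a perpendicular axis, and the other generators to the identity.
The two choices give flat structures on the two oriented sphere bundles over $\Sigma$, so one of them is a flat structure on $\pi$.
The sum of a parallel round form on the fibers and a positive multiple of $\pi^*\tau$ is a form $\omega_{\mathrm{flat}}\in\mathcal F$.
We give it the same fiber area and volume as $\omega$, which implies $[\omega_{\mathrm{flat}}]=[\omega]$.

Parallel transport along $c$ of a great circle through the poles of the first half-turn sweeps out an $\omega_{\mathrm{flat}}$-Lagrangian Klein bottle.
Apply Proposition~\ref{prop-inflation}(II) to a path in $\mathcal F$ from $\omega_{\mathrm{flat}}$ to $\omega$.
Moser's theorem then moves this Klein bottle to an $\omega$-Lagrangian one, proving (1).

\step{Step 2: A smooth isotopy.}
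Suppose that $c(K_0)=c(K_1)$.
After an isotopy of rulings, we may assume that $K_0$ is fibered for $\pi$.
By Proposition~\ref{prop-ruling} and (R), there is a smooth isotopy $f_t$ with $f_0=\id$ such that $f_t^*\omega\in\mathcal F$ and $f_1^{-1}(K_1)$ is fibered for $\pi$.
Homotopic essential simple closed curves are isotopic \cite[Proposition~1.10]{FM}.
Lifting an isotopy of $\Sigma$, we may therefore assume that $K_0$ and $f_1^{-1}(K_1)$ lie over the same curve.

The sphere bundle is trivial over this curve, so the two Klein bottles define loops in the space of unoriented embedded circles in $S^2$.
By Smale's theorem \cite{Smale}, this space has the homotopy type of $\mathbb{RP}^2$.
Both loops reverse the orientation of the circle, and so they are homotopic.
Appending a fiberwise isotopy, we obtain
\[
f_0=\id,\qquad f_t^*\omega\in\mathcal F,\qquad f_1(K_0)=K_1.
\]

\step{Step 3: A symplectic isotopy.}
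Set $\omega'=f_1^*\omega$, and join $\omega$ to $\omega'$ by a path $\omega_t$ in $\mathcal F$ vanishing on $TK_0$.
Let $\Omega_t$ be given by Proposition~\ref{prop-inflation}(I).
Concatenate the segment from $\omega$ to $\Omega_0$, the path $\Omega_t$, and the segment from $\Omega_1$ to $\omega'$.
The resulting path $\omega'_t$ consists of cohomologous symplectic forms vanishing on $TK_0$.
It is homotopic to $\omega_t$ through symplectic forms, with fixed endpoints.

Since $H^1(M;\R)\to H^1(K_0;\R)$ is surjective, the derivative of $\omega'_t$ has a primitive vanishing on $TK_0$.
The Moser vector field of this primitive is tangent to $K_0$.
We obtain an isotopy $g_t$ with $g_t(K_0)=K_0$ and $g_t^*\omega=\omega'_t$.
Thus $f_1g_1^{-1}$ is a symplectomorphism taking $K_0$ to $K_1$.

As $\mathcal F$ is simply connected, the loop formed by $f_t^*\omega$ and $g_t^*\omega$ bounds a disk of symplectic forms.
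By Proposition~\ref{prop-inflation}(II), it also bounds a disk of symplectic forms in the class $[\omega]$.
Moser's argument with parameters lifts this homotopy to the diffeomorphism group.
It gives a path $h_s$ from $g_1$ to $f_1$ with $h_s^*\omega=\omega'$.
The maps $h_sg_1^{-1}$ form the symplectic isotopy required in (2).

\step{Step 4: The flux.}
The area swept out by $a\subset K_0$ is the value on $a$ of the flux of the isotopy.
To see that it depends only on $K_0$ and $K_1$, it suffices to consider a symplectic isotopy $\phi_t$ with $\phi_1(K_0)=K_0$.
The map $\phi_1$ preserves the center of $\pi_1(K_0)$, which is generated by $a^2$, and it acts trivially on $H_1(M;\R)$.
Hence $\phi_1(a^2)$ is homotopic to $a^2$ in $K_0$, and the trace of $a^2$ closes up to a map of a torus.
This torus has degree zero over $\Sigma$, so its class is a multiple of $F$.
The tangent planes of $\phi_t(K_0)$ form a Lagrangian subbundle along it, so $c_1$ vanishes on its class.
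Since $c_1(F)=2$, the class and its area are zero.

Every value occurs, by applying the flow of a closed one-form that is nonzero on $a$.
A Hamiltonian isotopy has zero flux.
Conversely, suppose that the flux of $\phi_t$ vanishes on $a$.
It is then represented by a closed one-form that vanishes near $K_0$, and so it is also the flux of a symplectic flow $\psi_t$ fixing $K_0$.
The isotopy $\phi_t\psi_t^{-1}$ has zero flux, so its endpoint is Hamiltonian \cite[Section~10.2]{MS}.
This endpoint takes $K_0$ to $\phi_1(K_0)$, proving (3).
\end{proof}

\appendix
\section{Thom forms vanishing on the Klein bottle}\label{appendix-thom}

Here we construct the forms used in Section~\ref{section-inflation}.
For closed embedded curves, the statement is a form of tame inflation; see \cite{McD01,CPP}.
The additional point is an estimate near $K$, where the almost complex structure is singular.

\begin{lemma}\label{lemma-thom}
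Let $J$ be adapted, and let $u$ be an immersed exterior curve with paired ends, all of length at most $\frac12$.
Suppose that $c_1([u])\geq\chi(u)$.
For every $\delta>0$, there is a smooth closed two-form $\theta$ on $M$ in the class $[u]$ that vanishes on $TK$ and satisfies
\[
\theta(v,Jv)\geq-\delta\,\omega(v,Jv)\qquad\text{on }M\setminus K.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: Closing up the curve.}
Join each pair of ends along its geodesic.
By \eqref{eq-decay}, this gives a $C^1$ symplectic immersion of a closed surface $S$.
Its normal bundle $E$ has degree $c_1([u])-\chi(u)\geq0$.
In the coordinates \eqref{eq-cover}, write $\zeta=(x,p_x)$ and $w=(y,p_y)$.
On a collar of the joining circle, $S$ is the graph $w=\xi(\zeta)$, and we identify $E$ with the flat bundle of $w$-planes.

Choose a tubular map $\Psi$ from a neighborhood of the zero section of $E$ to $M$ that equals
\[
\Psi(\zeta,w)=(\zeta,\xi(\zeta)+w)
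\]
on the collars.
We require the fibers to be tangent to $J$-complex lines along $S$, as they already are on the collars.
After shrinking its domain, $\Psi$ is a local diffeomorphism of bounded multiplicity, it maps the collars into $\{r\leq1\}$, and it meets $K$ only where $p_x=0$ in a collar.

Extend the flat metric and connection over $E$ so that the curvature form $\beta$ is a nonnegative two-form on $S$.
This is possible because $\deg E\geq0$.
Let $R$ be the fiberwise norm, and let $\psi$ be the angular form, with $d\psi=-\beta$.
For a small $\eta>0$, choose a function $\rho(R)$ equal to $-1$ near zero and to $0$ for $R\geq\eta$, with $0\leq R\rho'\leq\eta$.
Such a function exists because $\int_0^\eta dR/R$ diverges.
Set
\begin{equation}\label{eq-thom}
\Theta=d(\rho\psi)=\rho'\,dR\wedge\psi-\rho\beta.
\end{equation}
Then $\Theta/2\pi$ is a Thom form of $E$.
We estimate it on complex lines for the pullback of $J$.
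Write a tangent vector as $v=(t,n)$ in the horizontal and vertical splitting.
The constants $c,C>0$ below do not depend on $\eta$.

\step{Step 2: Away from the collars.}
Both summands are complex along $S$, so the off-diagonal blocks of $J$ are $O(R)$.
The value of the first term of \eqref{eq-thom} on $(v,Jv)$ is therefore at least
\[
\frac{\rho'}{R}\bigl(c|n|^2-CR|n||t|\bigr)\geq-\frac{C^2}{4c}\,\eta|t|^2.
\]
Since $-\rho\beta$ is nonnegative on $S$, the second term contributes at least $-CR|v|^2$.
After enlarging $C$, we obtain
\begin{equation}\label{eq-estimate}
\Theta(v,Jv)\geq-C\eta\,\omega(v,Jv).
\end{equation}

\step{Step 3: On the collars.}
Here $\beta=0$.
The structure $\Jc$ acts on the $\zeta$-plane and the $w$-plane by the same matrix $j=j(r)$, whose nonzero entries are $-r$ and $1/r$.
Its pullback by $\Psi$ is
\[
(t,n)\longmapsto(jt,\ jn+Bt),\qquad B=j\,d\xi-d\xi\,j.
\]
The matrix $B$ vanishes when $R=0$, since the graph is holomorphic.
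Using $r\geq|p_x|$ and \eqref{eq-decay}, we find
\[
|B|\leq CR|p_x|^{-2}|d\xi|\leq C'R\,p_x^2.
\]
For $r\leq1$, we have $\omega(n,jn)\geq r|n|^2$ and $\omega(v,Jv)\geq r|t|^2$.
Hence
\[
\Theta(v,Jv)\geq\frac{\rho'}{R}\bigl(r|n|^2-|B||n||t|\bigr)
\geq-\frac{\rho'|B|^2}{4Rr}|t|^2\geq-C\eta\,r|t|^2,
\]
and \eqref{eq-estimate} holds here as well.
Fix $\eta$ so small that the pushforward of $\Theta/2\pi$, defined by summing over the preimages under $\Psi$, satisfies the required inequality with $\delta/2$ in place of $\delta$.

\step{Step 4: Smoothing.}
Replace $\xi$ in the definition of $\Psi$ by $h(p_x/\lambda)\xi$, where $h$ vanishes near zero and equals one outside $[-1,1]$.
The new tubular map is smooth, and the new pushforward $\theta$ is a smooth closed form in the class $[u]$.
Near $p_x=0$, each of its summands is a multiple of $dp_y\wedge dy$, so $\theta$ vanishes on $TK$.

By \eqref{eq-decay}, each summand has changed by $O(p_x^4)$ in the Euclidean norm, and only where $|p_x|\leq\lambda$.
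Euclidean lengths satisfy $|v||Jv|\leq r^{-1}\omega(v,Jv)$.
The change in $\theta(v,Jv)$ is thus at most $O(\lambda^3)\,\omega(v,Jv)$, and a sufficiently small $\lambda$ gives the lemma.
\end{proof}

\begin{thebibliography}{BEHWZ}

\bibitem[AE]{AE} N.~Adaloglou and J.~D. Evans, \emph{Lagrangian Klein bottles in $S^2\times S^2$}, arXiv:2410.07782.

\bibitem[AH]{AH} N.~Adaloglou and J.~Hauber, \emph{Lagrangian tori in the complex projective plane}, arXiv:2612.22754.

\bibitem[Bom]{Bombieri} E.~Bombieri, \emph{Canonical models of surfaces of general type}, Publ. Math. IH\'ES \textbf{42} (1973), 171--219.

\bibitem[BLW]{BLW} M.~S. Borman, T.-J. Li, and W.~Wu, \emph{Spherical Lagrangians via ball packings and symplectic cutting}, Selecta Math. \textbf{20} (2014), 261--283.

\bibitem[Bou]{Bourgeois} F.~Bourgeois, \emph{A Morse--Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.

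\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003), 799--888.

\bibitem[CPP]{CPP} P.~Chakravarthy, J.~Payette, and M.~Pinsonnault, \emph{$J$-tamed inflation via tame to compatible deformations}, preprint, 2024.

\bibitem[CM]{CM} K.~Cieliebak and K.~Mohnke, \emph{Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. \textbf{212} (2018), 213--295.

\bibitem[DHL]{DHL} B.~Dai, C.-I. Ho, and T.-J. Li, \emph{Non-orientable Lagrangian surfaces in rational $4$-manifolds}, arXiv:1902.08901.

\bibitem[DHN]{DHN} X.~Dai, B.~Hao, and S.~Ning, \emph{Geography of Klein bottle Luttinger surgery}, arXiv:2611.23681.

\bibitem[DRGI]{DRGI} G.~Dimitroglou Rizell, E.~Goodman, and A.~Ivrii, \emph{Lagrangian isotopy of tori in $S^2\times S^2$ and $\mathbb{C}P^2$}, Geom. Funct. Anal. \textbf{26} (2016), 1297--1358.

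\bibitem[Eva]{Evans} J.~D. Evans, \emph{A Lagrangian Klein bottle you can't squeeze}, arXiv:2009.01546.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[GWY]{GWY} Y.~Gao, W.~Wu, and T.~Yuan, \emph{Nearby Lagrangians in the cotangent bundle of the Klein bottle}, arXiv:2611.01506.

\bibitem[Hin]{Hind} R.~Hind, \emph{Lagrangian spheres in $S^2\times S^2$}, Geom. Funct. Anal. \textbf{14} (2004), 303--318.

\bibitem[HWZ]{HWZ} H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Properties of pseudoholomorphic curves in symplectisations IV: Asymptotics with degeneracies}, in Contact and symplectic geometry, Cambridge University Press, 1996, 78--117.

\bibitem[LM]{LM} F.~Lalonde and D.~McDuff, \emph{The classification of ruled symplectic $4$-manifolds}, Math. Res. Lett. \textbf{3} (1996), 769--778.

\bibitem[LL]{LL} T.-J. Li and A.~Liu, \emph{Symplectic structure on ruled surfaces and a generalized adjunction formula}, Math. Res. Lett. \textbf{2} (1995), 453--471.

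\bibitem[LW]{LW} T.-J. Li and W.~Wu, \emph{Lagrangian spheres, symplectic surfaces and the symplectic mapping class group}, Geom. Topol. \textbf{16} (2012), 1121--1169.

\bibitem[McD90]{McD90} D.~McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem[McD91]{McD91} D.~McDuff, \emph{The local behaviour of holomorphic curves in almost complex $4$-manifolds}, J. Differential Geom. \textbf{34} (1991), 143--164.

\bibitem[McD98]{McD98} D.~McDuff, \emph{From symplectic deformation to isotopy}, in Topics in symplectic $4$-manifolds, International Press, 1998, 85--99.

\bibitem[McD01]{McD01} D.~McDuff, \emph{Symplectomorphism groups and almost complex structures}, in Essays on geometry and related topics, Monogr. Enseign. Math. \textbf{38}, 2001, 527--556.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{Introduction to symplectic topology}, third edition, Oxford University Press, 2017.

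\bibitem[Moh]{Mohnke} K.~Mohnke, \emph{How to (symplectically) thread the eye of a (Lagrangian) needle}, arXiv:math/0106139.

\bibitem[Nem]{Nem} S.~Nemirovski, \emph{Homology class of a Lagrangian Klein bottle}, Izv. Math. \textbf{73} (2009), 689--698.

\bibitem[She]{She} V.~Shevchishin, \emph{Lagrangian embeddings of the Klein bottle and combinatorial properties of mapping class groups}, Izv. Math. \textbf{73} (2009), 797--859.

\bibitem[Sma]{Smale} S.~Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem[Tau]{Taubes} C.~H. Taubes, \emph{$\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996), 845--918.

\bibitem[Via]{Vianna} R.~Vianna, \emph{Infinitely many exotic monotone Lagrangian tori in $\mathbb{CP}^2$}, J. Topol. \textbf{9} (2016), 535--551.

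\bibitem[Wen]{Wendl} C.~Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. \textbf{85} (2010), 347--407.

\end{thebibliography}

\end{document}
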